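\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Csc}{\mathrm{Conv}_{\mathrm{sc}}}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\I}{\mathrm I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\title[Difference and projection functions]{Difference and projection functions without\\ dual epi-translation invariance}
\author{Claude}
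\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hofst\"atter and Knoerr determined the continuous $\SL(n,\RR)$-equi- and contravariant valuations from finite convex functions to finite convex functions that ignore the addition of affine functions. We show that either half of this last hypothesis can be dropped. If only linear functions are ignored, we obtain an explicit classification for all $n\ge2$, which contains nonlinear difference functions and a cone of projection functions. If only constants are ignored and $n\ge3$, the equivariant valuations are still additive up to a constant and the contravariant ones are still constant; this fails for $n=2$. With no translation invariance at all, we reduce the equivariant classification for $n\ge4$ to functions of one variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK^n$ be the space of convex bodies in $\RR^n$, $n\ge2$, and let $h_K$ be the support function of $K\in\KK^n$. The widths of $K$ define its difference body, and the volumes of its shadows define its projection body. Ludwig \cite{Lud02,Lud05} proved that, up to a factor, these are the only continuous translation-invariant Minkowski valuations that are $\SL(n,\RR)$-equivariant and contravariant, respectively.

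We study the corresponding problem on the space $\Conv(\RR^n,\RR)$ of finite convex functions, with the topology of locally uniform convergence. Throughout, $\Psi$ denotes a map from this space to itself. It is a \emph{valuation} if
\[
\Psi(\max\{f,h\})+\Psi(\min\{f,h\})=\Psi(f)+\Psi(h)
\]
whenever $\min\{f,h\}$ is convex. We call it \emph{equivariant} if $\Psi(f\circ g)=\Psi(f)\circ g$, and \emph{contravariant} if $\Psi(f\circ g)=\Psi(f)\circ g^{-T}$, for all $g\in\SL(n,\RR)$. It is \emph{dually translation-invariant} if $\Psi(f+\ell)=\Psi(f)$ for linear $\ell$, and \emph{vertically translation-invariant} if the same holds for constant $\ell$. Together, these two properties are called dual epi-translation invariance. Let $\mathcal N$ be the set of finite non-negative Borel measures $\nu$ on $\RR\setminus\{0\}$ with bounded support and $\int|s|^{-1}d\nu<\infty$.

\begin{theorem}[Hofst\"atter and Knoerr \cite{HK25}]\label{thm:HK}
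Let $\Psi$ be a continuous valuation that is both dually and vertically translation-invariant. If $\Psi$ is equivariant, then
\begin{equation}\label{eq:HK}
\Psi(f)[x]=c+\int\frac{f(sx)-f(0)}{s^2}\,d\nu(s)
\end{equation}
with $c\in\RR$, $\nu\in\mathcal N$ and $\int s^{-1}d\nu=0$. If $\Psi$ is contravariant and $n\ge3$, then $\Psi\equiv c$.
\end{theorem}

It is asked in \cite{HK25} whether an analogue of the projection body appears in a modified setting, for instance under other invariance assumptions. The proof of Theorem~\ref{thm:HK} rests on a homogeneous decomposition and on Goodey--Weil distributions, and these tools use both invariances. We remove each invariance in turn, and then both.

\medskip

The results are best stated in terms of the Legendre transform $u=f^*$. It belongs to the space $\Csc(\RR^n)$ of proper, lower semi-continuous, super-coercive convex functions. Put $t_0=\min u=-f(0)$ and $K_t=\{u\le t\}$. For $v\in\Csc(\RR)$ and $t\ge\min v$, write $\{v\le t\}=[v_-(t),v_+(t)]$, and let $v'_\pm$ be the right derivatives. Three kinds of operators occur.

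\emph{Constant functions.} Let $\mathcal Z_n$ consist of all $\zeta\in C(\RR)$ with $\sup_{T>0}|\int_0^Tt^{n-1}\zeta(t)\,dt|<\infty$. For $\phi\in C(\RR)$ and $\zeta\in\mathcal Z_n$, set
\[
C_{\phi,\zeta}f=\phi(t_0)+\lim_{T\to\infty}\int_{K_T}\zeta(u(y))\,dy .
\]

\emph{Difference functions.} Let $\mathcal F$ consist of all $F:\RR^2\to[0,\infty)$ such that
\begin{enumerate}
\item[(F1)] $F(t,\cdot)$ is convex and $F(t,0)=0$;
\item[(F2)] $F(t,q_2)-F(t,q_1)$ is non-increasing in $t$ whenever $q_1$ lies between $0$ and $q_2$;
\item[(F3)] $F(t,q)/|q|\to\omega(t)$ as $|q|\to\infty$, for some $\omega\in C(\RR)$;
\item[(F4)] $\int_0^\infty(F(t,\eps)+F(t,-\eps))\,dt<\infty$ for some $\eps>0$.
\end{enumerate}
For $F\in\mathcal F$, set
\begin{align*}
D_Ff[x]={}&\omega(t_0)\bigl(h_{K_{t_0}}(x)+h_{K_{t_0}}(-x)\bigr)\\
&+\int_{t_0}^\infty\Bigl(F\bigl(t,\partial_th_{K_t}(x)\bigr)+F\bigl(t,-\partial_th_{K_t}(-x)\bigr)\Bigr)dt .
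\end{align*}

\emph{Projection functions.} Let $\mathcal M_n$ consist of all non-negative Borel measures $m$ on $\RR^2$ for which $N(t)=m((t,\infty)\times\RR)$ is finite and continuous and $\int_0^\infty t^{n-2}N(t)\,dt<\infty$. For $m\in\mathcal M_n$, set
\begin{align*}
\lambda_m(v)&=\int_{\{t>\min v\}}\bigl(1-r\,v'_{\sgn r}(t)\bigr)_+\,dm(t,r),\\
\Pi_mf[x]&=|x|\int_{x^\perp}\lambda_m\bigl(s\mapsto u(y+sx)\bigr)\,dy .
\end{align*}
Here the first integrand is $1$ for $r=0$, lines that miss $\dom u$ contribute nothing, and $\Pi_mf[0]=0$.

Let $\vartheta(x_1,x_2)=(x_2,-x_1)$. Our first two results dispense with vertical invariance.

\begin{MainTheorem}\label{thm:A}
A map $\Psi$ is a continuous, dually translation-invariant and equivariant valuation if and only if
\begin{itemize}
\item $n\ge3$ and $\Psi(f)=C_{\phi,\zeta}f+D_Ff$, or
\item $n=2$ and $\Psi(f)=C_{\phi,\zeta}f+D_Ff+(\Pi_mf)\circ\vartheta$,
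\end{itemize}
where $\phi\in C(\RR)$, $\zeta\in\mathcal Z_n$, $F\in\mathcal F$ and $m\in\mathcal M_2$.
\end{MainTheorem}

\begin{MainTheorem}\label{thm:B}
A map $\Psi$ is a continuous, dually translation-invariant and contravariant valuation if and only if
\begin{itemize}
\item $n\ge3$ and $\Psi(f)=C_{\phi,\zeta}f+\Pi_mf$, or
\item $n=2$ and $\Psi(f)=C_{\phi,\zeta}f+\Pi_mf+(D_Ff)\circ\vartheta$,
\end{itemize}
where $\phi\in C(\RR)$, $\zeta\in\mathcal Z_n$, $F\in\mathcal F$ and $m\in\mathcal M_n$.
\end{MainTheorem}

The maps of Theorem~\ref{thm:HK} correspond to $F(t,q)=\int(sq-1)_+s^{-2}d\nu(s)$, which does not depend on $t$. For an example of a projection function, let $\psi\ge0$ be convex and Lipschitz with $\psi(0)=0$, and let $m=e^{-t}dt\otimes\psi''$. For finite $u$, one obtains
\[
\Pi_mf[x]=\int_{\RR^n}\psi(\langle x,\nabla u\rangle)\,e^{-u}\,dy .
\]

The closest earlier result without vertical invariance is due to Colesanti, Ludwig and Mussnig \cite{CLM17}. For $n\ge3$, they classified the \emph{monotone}, continuous, translation-invariant, equi- or contravariant valuations on coercive convex functions with values in \emph{convex bodies}. The support functions of their bodies are the cases $F(t,q)=\omega(t)|q|$ and $m=-dN\otimes\delta_0$ above; the latter goes back to Zhang \cite{Zha99}. Thus the existence of some projection function can already be read off from \cite{CLM17}, and the point of Theorem~\ref{thm:B} is the complete list. The maps $C_{\phi,\zeta}$ with non-negative densities appear in \cite{CLM19,Mus21}. Li studied function-valued valuations on polytopes \cite{Li18,Li21} and characterized the Legendre and Laplace transforms by their behavior under translations \cite{Li23}.

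The other half of the hypothesis behaves quite differently. For $n\ge3$, vertical invariance alone already rules out a projection function.

\begin{MainTheorem}\label{thm:C}
Let $n\ge3$, and let $\Psi$ be a continuous and vertically translation-invariant valuation.
\begin{itemize}
\item $\Psi$ is equivariant if and only if \eqref{eq:HK} holds with $c\in\RR$ and $\nu\in\mathcal N$.
\item $\Psi$ is contravariant if and only if $\Psi\equiv c$ for some $c\in\RR$.
\end{itemize}
Both statements fail for $n=2$, where there is a non-constant, continuous, vertically translation-invariant and $\SL(2,\RR)$-invariant real-valued valuation.
\end{MainTheorem}

Finally, we drop both invariances. Let $\pi_xu\in\Csc(\RR)$ be the Legendre transform of $s\mapsto f(sx)$. Its level sets are $[-h_{K_t}(-x),h_{K_t}(x)]$. Call a continuous valuation $\mu:\Csc(\RR)\to\RR$ \emph{admissible} if, on each set $\{v:\min v=t_0\}$, it is non-increasing in $v$ and convex as a function of the pair $(v_-,v_+)$. Let $\BB_n$ be the dense set of those $u\in\Csc(\RR^n)$ that are bounded on their domain.

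Consider a continuous valuation $\Lambda$ on $\{v\in\Csc(\RR):\dom v\subset[0,\infty)\}$ with values in $\Conv(\RR,\RR)$. For $u\in\BB_n$, put
\[
R_\Lambda u[x]=\int_{S^{n-1}}\Lambda(u_\theta)[\langle x,\theta\rangle]\,d\theta,\qquad u_\theta(\rho)=u(\rho\theta),\quad\rho\ge0 .
\]
We call $\Lambda$ a \emph{radial kernel} if
\begin{enumerate}
\item[(R1)] $\Lambda(v(\cdot/c))[s]=c^n\Lambda(v)[cs]$ for all $c>0$;
\item[(R2)] $R_\Lambda u_k$ is locally uniformly bounded whenever $u_k\in\BB_n$ and $u_k^*$ converges to an affine function.
\end{enumerate}

\begin{MainTheorem}\label{thm:D}
Let $n\ge4$. For every admissible $\mu$ and every radial kernel $\Lambda$, the formula
\[
\Psi(f)[x]=\mu(\pi_xu)+R_\Lambda u[x],\qquad u=f^*\in\BB_n,
\]
extends uniquely to a continuous equivariant valuation on $\Conv(\RR^n,\RR)$. Every continuous equivariant valuation arises in this way.
\end{MainTheorem}

The Laplace transform of $e^{-u}$ is an example of a radial term, and the decomposition parallels that of \cite{Li21} for polytopes. Unlike Theorems~\ref{thm:A}--\ref{thm:C}, Theorem~\ref{thm:D} is a reduction to one variable and not an explicit list. Without any translation invariance, we do not settle the dimensions $n=2,3$ or the contravariant case.

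The idea of comparing $\Psi(f)[x]$ with a valuation of $f|_{\RR x}$ comes from \cite{HK25}. In place of distributions, we use dissections of epigraphs, based on the link with convex bodies from \cite{KU24}. The reduction to affine pieces follows \cite{CLM19,CLM20}.

\section{Background material}

We refer to \cite{RW98,Sch14} for convexity and to \cite{CLM20} for valuations on convex functions. The Legendre transform is a homeomorphism from $\Conv(\RR^n,\RR)$ onto $\Csc(\RR^n)$, equipped with epi-convergence, and it turns valuations into valuations. We therefore work with
\[
Z_x(u)=\Psi(u^*)[x].
\]
By a \emph{family} we mean a jointly continuous function $(u,x)\mapsto Z_x(u)$ that is a valuation in $u$. Continuous valuations $\Psi$ correspond to families that are convex in $x$. With $gu=u\circ g^{-1}$, equivariance and contravariance read
\[
Z_{g^{-T}x}(gu)=Z_x(u)\qquad\text{and}\qquad Z_{gx}(gu)=Z_x(u),
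\]
respectively. Dual translation invariance becomes invariance under $u\mapsto u(\cdot-y)$, which we call translation invariance. All valuations are given the value $0$ at the function $+\infty$. A valuation is \emph{simple} if it vanishes whenever $\dom u$ has empty interior. The function $\I_A$ is $0$ on $A$ and $+\infty$ elsewhere, and $\int\zeta(u)$ denotes the integral over $\dom u$.

For $K\in\KK^{n+1}$, let $\lfloor K\rfloor(y)=\inf\{t:(y,t)\in K\}$. These functions are exactly the elements of $\BB_n$. A valuation $Y$ on $\BB_n$ induces the valuation $K\mapsto Y(\lfloor K\rfloor)$ on $\KK^{n+1}$, see \cite{KU24}. If the latter is continuous, we call $Y$ \emph{$\KK$-continuous}. Every continuous valuation is $\KK$-continuous. Valuations on polytopes satisfy the inclusion--exclusion principle \cite[Sec.~6.2]{Sch14}. Hence a $\KK$-continuous valuation is determined by its values on \emph{flat} functions $\ell+\I_P$, where $\ell$ is affine and $P$ is a polytope. The dimension of a flat function is that of $P$.

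The truncations $u^T=u+\I_{\{u\le T\}}\in\BB_n$ converge to $u$ as $T\to\infty$. If $u_k\to u$ and $T>\min u$, then the epigraphs cut off at height $T$ converge in $\KK^{n+1}$. Moreover, for every $R$ there is a $C$ with $u_k(y)\ge R|y|-C$ for all $k$ and $y$.

We often use the following fact \cite[Thm.~1.8.10]{Sch14}.
\begin{enumerate}
\item[(S)] Intersection is continuous at each pair of convex bodies that cannot be separated by a hyperplane.
\end{enumerate}
For example, let $\lambda$ be a $\KK$-continuous translation-invariant valuation on $\BB_1$, and put
\[
L_\lambda u[x]=|x|\int_{x^\perp}\lambda\bigl(s\mapsto u(y+sx)\bigr)\,dy,\qquad x\ne0 .
\]
Then (S) applies to the section over $y+\RR x$ if $y$ is interior to the projection of $\dom u$ onto $x^\perp$. By dominated convergence, $L_\lambda$ is a $\KK$-continuous valuation in $u$. It is translation-invariant. It is also contravariant, because $|x|\,dy$ is the quotient of Lebesgue measure on $\RR^n$ by the measure $ds$ on $\RR x$.

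We need one earlier classification, and only for Theorem~\ref{thm:C}.

\begin{theorem}[\cite{HK23}]\label{thm:add}
A map $\Psi$ is continuous, additive and $\GL(n,\RR)$-equivariant if and only if $\Psi(f)[x]=cf(0)+\int(f(sx)-f(0))s^{-2}d\nu(s)$ with $c\in\RR$ and $\nu\in\mathcal N$.
\end{theorem}

\section{Preparations}

\subsection{The operators}
A sequence $u_k\in\BB_n$ \emph{collapses} if there are $t_1\in\RR$, a bounded sequence $y_k$, and $M_k\to\infty$ such that $u_k(y_k)=t_1$ and $u_k\ge t_1+M_k|\cdot-y_k|$. If $y_k\to y$, such a sequence converges to $t_1+\I_{\{y\}}$.

\begin{lemma}\label{lem:ext}
Let $Y$ be a $\KK$-continuous valuation on $\BB_n$ that tends to $0$ along every collapsing sequence. Then $Y(u)=\lim_{T\to\infty}Y(u^T)$ extends it to a continuous valuation on $\Csc(\RR^n)$.
\end{lemma}

\begin{proof}
Let $u_k\to u_\infty$ in $\Csc(\RR^n)$. Choose $t_1$ and bounded $y_k$ with $u_k(y_k)\le t_1$ for all $k\le\infty$. For $T>t_1$, let $w$ be the function whose epigraph is the convex hull of $(y_k,t_1)$ and the part of the epigraph of $u_k$ at heights $\ge T$. It has the same level sets as $u_k$ for $t\ge T$. Cutting at height $T$ gives
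\[
Y(u_k^{T'})-Y(u_k^T)=Y(w^{T'})-Y(w^T),\qquad T'>T.
\]
Also $w\ge t_1+M|\cdot-y_k|$ for $M=(T-t_1)/\max\{|y-y_k|:u_k(y)\le T\}$, and $M\to\infty$ as $T\to\infty$, uniformly in $k$. Hence $Y(u_k^T)$ converges as $T\to\infty$, uniformly in $k$. For fixed $T$ it tends to $Y(u_\infty^T)$ as $k\to\infty$, which proves continuity. Truncation commutes with $\max$ and $\min$, so the limit is a valuation.
\end{proof}

For every continuous valuation $\mu$ on $\Csc(\RR)$, the function $\mu(\pi_xu)$ is an equivariant family.

\begin{lemma}\label{lem:adm}
If $\mu$ is admissible, then $\mu(\pi_xu)$ is convex in $x$. Conversely, if this holds for all $u\in\Csc(\RR^2)$, then $\mu$ is admissible.
\end{lemma}

\begin{proof}
The first claim follows from the convexity of $h_{K_t}$. For the converse, let $v,w$ have the same minimum and level sets $J_t,J'_t$. For $u(y)=\max\{v(y_1),w(y_2)\}$, the level sets of $\pi_{(c,1-c)}u$ are $cJ_t+(1-c)J_t'$. This gives convexity of $\mu$ in $(v_-,v_+)$.

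Now let $v\ge w$. Suppose first that $J_t$ contains the midpoint of $J'_t$ for all $t$. Then
\[
u(y)=\max\{v(y_1),w(y_1+y_2),w(y_1-y_2)\}
\]
satisfies $\pi_{(1,0)}u=v$ and $\pi_{(1,\pm1)}u=w$, so $\mu(v)\le\mu(w)$. In general, apply this to consecutive members of the sequence with level sets $(1-2^{-k})J_t+2^{-k}J'_t$, $k\ge0$, which starts at $w$ and converges to $v$.
\end{proof}

\begin{proposition}\label{prop:suff}
The maps $C_{\phi,\zeta}$, $D_F$ and $\Pi_m$ are continuous, dually translation-invariant valuations with values in $\Conv(\RR^n,\RR)$. The first is $\SL(n,\RR)$-invariant, the second is equivariant, and the third is contravariant.
\end{proposition}

\begin{proof}
The invariance properties are clear from the definitions and from the remark on $L_\lambda$.

\emph{Constant functions.} The term $\phi(\min u)$ is a continuous valuation, and $\int\zeta(u)$ is a $\KK$-continuous valuation on $\BB_n$. Let $u(y_0)=t_1$ and $u\ge t_1+M|\cdot-y_0|$. By the Brunn--Minkowski inequality, $\rho(t)=\vol_n(K_t)^{1/n}$ is concave, and $\rho(t)\le c(t-t_1)/M$. Hence $(\rho^n)'=(t-t_1)^{n-1}\gamma(t)$, where $\gamma$ is non-increasing and $0\le\gamma\le n(c/M)^n$. Since $(1-t_1/t)^{n-1}$ is monotone and bounded for large $t$, the second mean value theorem shows that $\int_{t_1}^T(t-t_1)^{n-1}\zeta(t)\,dt$ is bounded in $T$. The same theorem then gives $\int\zeta(u)=O(M^{-n})$, and Lemma~\ref{lem:ext} applies.

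\emph{Difference functions.} We have $D_Ff[x]=\mu_F(\pi_xu)$, where, with $t_0=\min v$,
\[
\mu_F(v)=\omega(t_0)\bigl(v_+(t_0)-v_-(t_0)\bigr)+\int_{t_0}^\infty\bigl(F(t,v_+')+F(t,v_-')\bigr)dt .
\]
Let $\min\{v,w\}$ be convex and $\min v\le\min w=t_1$. Below height $t_1$, the function $\min\{v,w\}$ has the level sets of $v$. From $t_1$ on, the level sets of $v$ and $w$ intersect, and passing to union and intersection preserves the unordered pairs $\{v'_+,w'_+\}$ and $\{v'_-,w'_-\}$. If $\min v<t_1$, then $\{w\le t_1\}\subset\{v\le t_1\}$, because the level sets of $\min\{v,w\}$ vary continuously. Hence $\mu_F$ and $\lambda_m$ are valuations.

The convergence in (F3) is locally uniform in $t$, since $F(t,q)/|q|$ is monotone in $t$ and $\omega$ is continuous. Thus, for $\delta>0$ and $t$ in a compact interval,
\[
0\le\omega(t)|q|-F(t,q)\le\delta|q|+C_\delta .
\]
Let $v_k\to v$ in $\BB_1$, in the sense of convex bodies. By this estimate, for $\tau>\min v$ close to $\min v$, the contribution of the heights $t\le\tau$ to $\mu_F(v_k)$ differs by arbitrarily little from $\omega(\min v)$ times the length of $\{v_k\le\tau\}$, for all large $k$ and for $v$ itself. On $[\tau,\infty)$, the derivatives $(v_k)'_\pm$ are bounded, vanish for large $t$, and converge almost everywhere. So $\mu_F$ is $\KK$-continuous. Along a collapsing sequence, $|(v_k)'_\pm|\le1/M_k$, and $\mu_F(v_k)\to0$ by (F4). Lemma~\ref{lem:ext} applies, and the extension is given by the same formula by monotone convergence.

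By (F1), $\mu_F$ is convex in $(v_-,v_+)$. Let $w\le v$ in $\BB_1$ have the same minimum $t_0$, and put $d=w_+-v_+\ge0$ and $\gamma(t)=\partial^+_qF(t,v'_+(t))$. By (F1) and (F2), $\gamma$ is non-increasing and $0\le\gamma\le\omega(t_0)$. The terms of $\mu_F(w)-\mu_F(v)$ coming from right endpoints are at least
\[
\omega(t_0)d(t_0)+\int_{t_0}^\infty\gamma\,d'\,dt=\int_0^{\omega(t_0)}\Bigl(d(t_0)+\int_{\{\gamma>c\}}d'\,dt\Bigr)dc\ge0,
\]
because $\{\gamma>c\}$ is an initial interval. Left endpoints are treated alike. So $\mu_F$ is admissible, and Lemma~\ref{lem:adm} gives convexity in $x$.

\emph{Projection functions.} If $v_k\to v$, then $(v_k)'_\pm(t)\to v'_\pm(t)$ for all but countably many $t>\min v$. As $N$ is continuous, $\lambda_m$ is continuous by dominated convergence. Moreover, $0\le\lambda_m(v)\le N(\min v)$. Thus $L_{\lambda_m}u_k[x]=O(M_k^{1-n})$ along a collapsing sequence. Lemma~\ref{lem:ext} applies, and the same bound shows that the extension is $\Pi_m$.

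It suffices to check convexity for piecewise affine $u\in\BB_n$ with $n$-dimensional domain. Let $t>\min u$ not be the height of a vertex. Each facet $E$ of $K_t$ has an outer unit normal $\nu_E$ and moves with some normal speed $\sigma_E\ge0$ as $t$ grows. On a line that leaves $K_t$ through $E$ in direction $x$, we have $v'_+(t)=\sigma_E/\langle x,\nu_E\rangle$. For $r\ge0$, the integral of $(1-rv_+'(t))_+$ over all lines therefore equals
\[
\sum_E\bigl(\langle x,\nu_E\rangle-r\sigma_E\bigr)_+\vol_{n-1}(E),
\]
which is convex in $x$. For $r<0$, replace $(x,r)$ by $(-x,-r)$. Integration against $m$ finishes the proof.
\end{proof}

\subsection{Shears}

\begin{lemma}\label{lem:fibre}
Let $B\subset\RR^k$ be convex, and let $\varphi$ be a continuous valuation on the polytopes in $\RR\times B$ that vanishes in dimensions $\le k$. Suppose $\varphi$ is invariant under $(s,z)\mapsto(s+\beta(z),z)$ for all affine $\beta$. Then the stretch $(s,z)\mapsto(cs,z)$, $c>0$, multiplies $\varphi$ by $c$.
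\end{lemma}

\begin{proof}
After cutting parallel to the $s$-axis and shearing, it suffices to consider the polytopes $\{z\in Q,\ 0\le s\le\beta(z)\}$ with $\beta\ge0$ affine on $Q$. Their value is additive and continuous in $\beta$, hence positively homogeneous.
\end{proof}

In the plane there is no spare direction in which to apply this lemma. As a substitute, we compare two piecewise affine approximations of the same quadratic function.

\begin{lemma}\label{lem:crease}
Let $W$ be a simple $\KK$-continuous valuation on $\BB_2$ that is invariant under translations and under the shears $(y_1,y_2)\mapsto(y_1+by_2,y_2)$. If $W(v(y_1)+\I_{[0,1]}(y_2))=0$ for all $v\in\BB_1$, then $W=0$.
\end{lemma}

\begin{proof}
Write $z=y_2$. For $q\ge0$ and a convex polygon $Q$ in the $(z,t)$-plane, let
\[
\varphi_q(Q)=W\bigl(\lfloor\{(qt,z,t):(z,t)\in Q\}\rfloor\bigr).
\]
Up to a shear and a translation, every flat function with $\partial_1\ell>0$ is of this form. By reflection and continuity, it suffices to show $\varphi_q=0$ for $q>0$.

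The function $\varphi_q(Q)$ is jointly continuous, and $\varphi_0=0$. In $Q$, it is a simple valuation, invariant under translations in $z$. It vanishes on axis-parallel rectangles, since its value on them is additive in the $z$-side. Consider a segment with $dz/dt=\gamma$ between the heights $s<t$. Let $A_q(\gamma;s,t)$ be the value of $\varphi_q$ on a trapezoid bounded by this segment on the right and by a line $z=\mathrm{const}$ on the left. This is well defined, continuous, and additive in $[s,t]$, and it is zero for $\gamma=0$. Furthermore, $\varphi_q(Q)$ is the sum of $A_q$ over the right edges of $Q$ minus the sum over the left edges.

Let $g$ be concave and piecewise affine on an axis-parallel rectangle $R$, with $\partial_tg>0$. Put $S(g)=\sum_Q\varphi_{\partial_tg|_Q}(Q)$, where $Q$ runs over the cells of $g$. The lower boundary of $K=\{(y_1,z,t):(z,t)\in R,\ -C\le y_1\le g(z,t)\}$ consists of the graph of $g$ and a horizontal facet $E$. Thus $S(g)=W(\lfloor K\rfloor)-W(\lfloor E\rfloor)$. Consequently, if two sequences $g_k,\tilde g_k$ of such functions have the same uniform limit, then $S(g_k)-S(\tilde g_k)\to0$.

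Let $\chi$ be a smooth probability density with support in $(0,1)$. Then
\[
\iint A_{q+c}(\gamma;s+\tau,t+\tau)\chi(c)\chi(\tau)\,dc\,d\tau=\int_s^te(q,\gamma,t')\,dt',
\]
where $e$ is smooth in $(q,t')$ for $q>0$, with derivatives continuous in all variables, and $e(q,0,t')=0$. Let $\bar S(g)$ be the corresponding average of $S$ over the functions $g(z,t-\tau)+ct$. By dominated convergence, $\bar S(g_k)-\bar S(\tilde g_k)\to0$ as well. The boundary of $R$ contributes nothing to $\bar S$, so
\[
\bar S(g)=\sum\int\bigl(e(q_{\mathrm{left}},\gamma,t)-e(q_{\mathrm{right}},\gamma,t)\bigr)dt .
\]
The sum is over the non-horizontal interior edges, and $q_{\mathrm{left}},q_{\mathrm{right}}$ are the values of $\partial_tg$ on their two sides.

Fix $q_0>0$, $t_*\in\RR$ and $\gamma_1\ne\gamma_2$, and put $\gamma=(\gamma_1+\gamma_2)/2$ and $\hat t=t-t_*$. Let $\psi_k$ be the linear interpolation of $s^2/2$ at the points of $k^{-1}\mathbb Z$. On a small square $R$ centered at $(0,t_*)$, take
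\begin{align*}
g_k&=q_0t-\psi_k(z-\gamma_1\hat t)-\psi_k(z-\gamma_2\hat t),\\
\tilde g_k&=q_0t-2\psi_k(z-\gamma\hat t)-\tfrac12(\gamma_1-\gamma_2)^2\psi_k(\hat t).
\end{align*}
Both sequences converge to the same quadratic function $g$, together with their gradients. The edges of $g_k$ with direction $\gamma_i$ are $1/k$ apart in $z$, and across them $q_{\mathrm{right}}-q_{\mathrm{left}}=\gamma_i/k$. Hence
\[
\bar S(g_k)\to-\sum_{i=1,2}\gamma_i\int_R\partial_qe(\partial_tg,\gamma_i,t),\qquad
\bar S(\tilde g_k)\to-2\gamma\int_R\partial_qe(\partial_tg,\gamma,t).
\]
Shrinking $R$, we see that the continuous function $\gamma\mapsto\gamma\,\partial_qe(q_0,\gamma,t_*)$ is midpoint affine. It vanishes at $0$, so it is linear. Thus $\partial_qe$ does not depend on $\gamma$, and it is zero because it is zero at $\gamma=0$. Letting $\chi$ concentrate at $0$ shows that $A_q$ does not depend on $q>0$. Therefore $A_q=A_0=0$.
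\end{proof}

\subsection{Restriction to a line}
Given an equivariant family $Z$, let $\mu(v)$ be the value of $Z_{e_1}$ at the function that equals $v$ on $\RR e_1$ and $+\infty$ elsewhere. Put
\begin{equation}\label{eq:W}
W_x(u)=Z_x(u)-\mu(\pi_xu).
\end{equation}
Given a contravariant family $Z$, put $\phi(t)=Z_0(t+\I_{\{0\}})$ and
\begin{equation}\label{eq:Y}
Y_x(u)=Z_x(u)-\phi(\min u).
\end{equation}
The families $W$ and $Y$ inherit the invariance properties of $Z$.

\begin{lemma}\label{lem:contr}
Let $\dom u$ lie in a linear hyperplane $H$. Then $W_x(u)=0$ for all $x$, and $Y_x(u)=0$ for $x\in H$.
\end{lemma}

\begin{proof}
For $W$, we may assume by continuity that $x\notin H^\perp$, and then by equivariance that $x=e_1$ and $H=e_n^\perp$. The maps $g_j=\mathrm{diag}(1,j^{-1},\dots,j^{-1},j^{n-2})$ satisfy $g_j^{-T}e_1=e_1$, and $g_ju$ converges to $\pi_{e_1}u$ placed on $\RR e_1$. For $Y$, apply elements of $\SL(n,\RR)$ that act on $H$ as multiplication by $1/j$, and let $j\to\infty$.
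\end{proof}

In particular, $W_x$ is additive under cuts along linear hyperplanes, and it is simple if $Z$ is translation-invariant.

\begin{lemma}\label{lem:hom}
Suppose that $n\ge4$, or that $n=3$ and $Z$ is translation-invariant. Then $W_{g^{-T}x}(gu)=\det g\cdot W_x(u)$ whenever $\det g>0$.
\end{lemma}

\begin{proof}
It suffices to treat $u=\ell+\I_P$; let $a=\nabla\ell$. Every $g$ is the product of an element of $\SL(n,\RR)$ and the stretch by $\det g$ in any prescribed direction $w$. So we need the identity only for the stretches in one direction.

In the translation-invariant case, take $w\perp a,x$. The affine shears in direction $w$ preserve $\ell$ and $W_x$, so Lemma~\ref{lem:fibre} applies to $P\mapsto W_x(\ell+\I_P)$.

Let $n\ge4$. Cutting along linear hyperplanes expresses the value at $P$ as a signed sum of values at polytopes $E$ and $\conv(\{0\}\cup E)$, where each $E$ lies in some hyperplane $H=\{\langle b,\cdot\rangle=1\}$. Both kinds of values are valuations in $E\subset H$ that vanish for $\dim E\le n-2$, by Lemma~\ref{lem:contr}. Take $w\perp a,b,x$. The linear shears in direction $w$ preserve $\ell$, $H$ and $W_x$, and they induce all affine shears of $H$ in that direction. Lemma~\ref{lem:fibre} applies again.
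\end{proof}

\section{Proof of Theorems~\ref{thm:A} and \ref{thm:B}}

We first determine the form of a translation-invariant family, and then exploit convexity in $x$.

\begin{proposition}\label{prop:struct}
Let $Z$ be a translation-invariant family. For $u\in\BB_n$ and $x\ne0$, the following hold with some $\zeta\in C(\RR)$ and some continuous translation-invariant valuation $\lambda$ on $\Csc(\RR)$.
\begin{enumerate}
\item[(a)] If $Z$ is equivariant and $n\ge3$, then $Z_x(u)=\mu(\pi_xu)+\int\zeta(u)$.
\item[(b)] If $Z$ is contravariant and $n\ge3$, then $Z_x(u)=\phi(\min u)+L_\lambda u[x]$.
\item[(c)] If $Z$ is equivariant and $n=2$, then $Z_x(u)=\mu(\pi_xu)+L_\lambda u[\vartheta x]$, and $\lambda$ is simple.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Cut $\RR^n$ into the cubes $y+[0,1/j]^n$, $y\in j^{-1}\mathbb Z^n$. By simplicity and Lemma~\ref{lem:hom},
\[
W_x(u)=\sum_yj^{-n}\,W_{x/j}\bigl(u(y+\cdot/j)+\I_{[0,1]^n}\bigr).
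\]
The rescaled functions come from a bounded set of convex bodies, so the values of $W$ on them are bounded. For cubes shrinking to an interior point $y$ of $\dom u$, they converge to $u(y)+\I_{[0,1]^n}$. By dominated convergence, $W_x(u)=\int\zeta(u)$ with $\zeta(t)=W_0(t+\I_{[0,1]^n})$.

(b) By contravariance, we may take $x=e_1$. Write $y=(s,z)\in\RR\times\RR^{n-1}$ and $Y=Y_{e_1}$. By Lemma~\ref{lem:contr} and translation invariance, $Y$ is additive under cuts parallel to $e_1$. We claim that
\begin{equation}\label{eq:homB}
Y((1\oplus A)u)=\det A\cdot Y(u)\qquad\text{if }\det A>0 .
\end{equation}
It suffices to treat $u=\ell+\I_P$ with $\partial_s\ell\ne0$. The shears $(s,z)\mapsto(s+\langle b,z\rangle,z)$ change neither side, so we may assume that $\ell$ depends only on $s$. After cutting, $P=\{z\in Q,\ \beta_1(z)\le s\le\beta_2(z)\}$ with $\beta_1,\beta_2$ affine. The value at $P$ is then a signed sum of values at polytopes of the form
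\[
\{z\in Q,\ -C\le s\le\beta(z)\}\qquad\text{or}\qquad\{z\in Q,\ s=\beta(z)\}.
\]
For fixed $\beta$, these values are simple valuations in $Q\subset\{\beta\ge-C\}$. Since $n-1\ge2$, there is a direction $w\perp\nabla\beta$ in $\RR^{n-1}$, and the valuations are invariant under all affine shears in this direction. Lemma~\ref{lem:fibre} and invariance under $1\oplus\SL(n-1,\RR)$ give \eqref{eq:homB}.

Now cut $\RR^{n-1}$ into cubes of side $1/j$ and rescale as in (a). Suppose the cubes shrink to an interior point $z$ of the projection of $\dom u$. By (S), the rescaled functions converge to $u(\cdot,z)+\I_{[0,1]^{n-1}}$. Hence $Y(u)=\int\lambda(u(\cdot,z))\,dz$, where $\lambda(v)=Y(v(s)+\I_{[0,1]^{n-1}}(z))$.

(c) Take $x=e_2$, so that $\vartheta x=e_1$. The valuation $\lambda(v)=W_{e_2}(v(y_1)+\I_{[0,1]}(y_2))$ is simple, and Lemma~\ref{lem:crease} applies to $W_{e_2}(u)-L_\lambda u[e_1]$. Equivariance gives the claim for all $x\ne0$.
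\end{proof}

\begin{proposition}\label{prop:plane}
Let $Z$ be a translation-invariant equivariant family on $\RR^2$ that is convex in $x$, written as in Proposition~\ref{prop:struct}(c). Then there are $\phi,\zeta\in C(\RR)$, $F\in\mathcal F$ and $m\in\mathcal M_2$ such that, for $v\in\BB_1$,
\begin{equation}\label{eq:plane}
\mu(v)=\phi(\min v)+\mu_F(v)+\int N(v),\qquad
\lambda(v)=\int\zeta(v)+\lambda_m(v)-N(\min v).
\end{equation}
If $\lambda=0$, one can take $m=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: values on segments.} By additivity and continuity in $L$, we can write $\mu(t+\I_{[0,L]})=\phi(t)+\alpha(t)L$ with continuous $\phi,\alpha$. For $J=[s,t]$ and $q\in\RR$, let $\phi(s)+\Phi(J,q)$ be the value of $\mu$ at $\lfloor\conv\{(0,s),(q(t-s),t)\}\rfloor$. Then $\Phi$ is continuous, additive in $J$, and $\Phi(J,0)=0$. For piecewise affine $v$ with minimum $t_0$,
\begin{equation}\label{eq:edges}
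\mu(v)=\phi(t_0)+\alpha(t_0)\bigl(v_+(t_0)-v_-(t_0)\bigr)+\sum\Phi(J,q).
\end{equation}
The sum is over the non-horizontal edges of the graph, where $J$ is the range of heights and $1/q$ is the slope of an edge. Splitting $J$ into $\lfloor|q|\rfloor$ equal parts shows that
\begin{equation}\label{eq:slope}
\Phi(J,q)/|q|\to\int_J\alpha\qquad\text{as }|q|\to\infty .
\end{equation}

Let $\zeta$ and $\Gamma$ be the functions that correspond to $\alpha$ and $\Phi$ for the simple valuation $\lambda$. Put $G(J,p)=|p|\,\Gamma(J,1/p)$ and $G(J,0)=\int_J\zeta$. This is continuous in $p$ by \eqref{eq:slope}, and it is $o(|p|)$ as $|p|\to\infty$.

\emph{Step 2: segments and rectangles.} We have
\begin{align*}
Z_{(q,0)}(y_1+\I_{J\times\{0\}})&=\phi(s)+\Phi(J,q),\\
Z_{(0,p)}(y_1+\I_{J\times[0,1]})&=\phi(s)+\alpha(s)|p|+G(J,p).
\end{align*}
So $\Phi(J,\cdot)$ is convex. Also, $G(J,\cdot)$ is convex on both half-lines, with finite one-sided derivatives at $0$. Its second derivative on $\RR\setminus\{0\}$ is thus a finite measure $m_J\ge0$, and
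\begin{equation}\label{eq:G}
G(J,p)=\int_J\zeta-\int_{\{rp>0\}}\min\{|r|,|p|\}\,dm_J(r).
\end{equation}
The measures $m_J$ are additive in $J$. They decrease to zero as $J$ shrinks to a point, because $G(J,\pm1)\to0$. Hence $m_J=m(J\times\cdot)$ for a measure $m$ on $\RR\times(\RR\setminus\{0\})$ whose first marginal is locally finite and has no atoms. Let $N$ be a continuous function such that $-dN$ is this marginal. It is unique up to a constant.

\emph{Step 3: triangles.} Let $s<\tau<t$, and let $u=y_1+\I_P$ with $P=\conv\{(s,0),(\tau,1),(t,0)\}$. Fix $q>0$ and a sign, and take $x=\pm(q,p)$ with $|p|$ small. Write $\Phi_\pm(J,q)=\Phi(J,\pm q)$. For $p\le0$, we have $\mu(\pi_xu)=\phi(s)+\Phi_\pm([s,t],q)$. For $p\ge0$,
\[
\mu(\pi_xu)=\phi(s)+\Phi_\pm\Bigl([s,\tau],q+\frac p{\tau-s}\Bigr)+\Phi_\pm\Bigl([\tau,t],q-\frac p{t-\tau}\Bigr).
\]
Let $b(y_1)$ be the length of the section of $P$ over $y_1$. By \eqref{eq:G}, $G(\cdot,p)$ is a signed measure, and Fubini's theorem gives $L_\lambda u[\vartheta x]=\int b\,dG(\cdot,\pm p)$. The derivative of this term in $p$ jumps at $p=0$ by $\int b\,dN=-\int b'N$. The total jump is non-negative, so
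\[
\frac{\partial_q^+\Phi_\pm([s,\tau],q)-\int_s^\tau N}{\tau-s}\ \ge\ \frac{\partial_q^-\Phi_\pm([\tau,t],q)-\int_\tau^tN}{t-\tau}.
\]
Put $\tilde\Phi(J,q)=\Phi(J,q)-|q|\int_JN$ and integrate in $q$. It follows that $\tilde\Phi([s,t],q_2)-\tilde\Phi([s,t],q_1)$ is concave in $t$ whenever $q_1$ lies between $0$ and $q_2$.

Let $F(t,q)$ be the right derivative of $\tilde\Phi([s,t],q)$ in $t$, where $s<t$ is arbitrary. Then $\tilde\Phi(J,q)=\int_JF(t,q)\,dt$ and (F2) holds. Moreover, $F(t,0)=0$, and $F(t,\cdot)$ is convex on both half-lines. As $q\to\pm\infty$, the quotient $F(t,q)/|q|$ increases to a monotone function of $t$. By \eqref{eq:slope}, this function equals $\alpha-N$ almost everywhere, hence everywhere by continuity. This is (F3) with $\omega=\alpha-N$.

\emph{Step 4: growth.} The segment functions of Step 1 with $J=[0,T]$ converge to $\I_{\{0\}}$ as $q\to0$, uniformly in $T$. Since $\mu$ is continuous, there is an $\eps>0$ with $|\Phi([0,T],q)|\le1$ for all $|q|\le\eps$ and all $T>0$. For such $q$, the function $F(\cdot,q)+|q|N$ is non-increasing and has bounded integrals over $[0,T]$. So it is non-negative, integrable on $[0,\infty)$, and tends to $0$. Both summands are non-increasing, so $N$ is bounded below, and we normalize $N(\infty)=0$.

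Now $N$ and $F(\cdot,q)$, $|q|\le\eps$, both decrease to $0$ and are integrable on $[0,\infty)$. Thus $m\in\mathcal M_2$ and (F4) holds. By convexity on the half-lines, $F\ge0$ everywhere, which gives (F1).

For piecewise affine $v$, the first identity in \eqref{eq:plane} is now \eqref{eq:edges}. The second follows in the same way, since \eqref{eq:G} says that
\[
\Gamma(J,q)=|q|\int_J\zeta+\int_{\{rq>0\}}\bigl((1-rq)_+-1\bigr)dm_J(r).
\]
Both identities extend to $\BB_1$ by $\KK$-continuity.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
Sufficiency is Proposition~\ref{prop:suff}. For $n=2$, note that $g^T\vartheta g=\vartheta$ for $g\in\SL(2,\RR)$. So composition with $\vartheta$ exchanges equivariance and contravariance, and the two theorems are equivalent. Now let $Z$ be the family of a valuation $\Psi$ as in one of the theorems, and let $u=f^*\in\BB_n$.

Suppose that $Z$ is equivariant and $n=2$. Insert \eqref{eq:plane} into Proposition~\ref{prop:struct}(c). The lines in direction $\vartheta x$ are the level lines of $\langle x,\cdot\rangle$, so the two terms containing $N$ cancel, and
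\[
Z_x(u)=\phi(\min u)+\int\zeta(u)+D_Ff[x]+\Pi_mf[\vartheta x].
\]

Suppose that $Z$ is equivariant and $n\ge3$. Restricted to $x\in\RR^2$ and to functions with domain in $\RR^2$, it equals $\mu(\pi_xu)$ by Lemma~\ref{lem:contr}. Proposition~\ref{prop:plane} with $\lambda=0$ and Proposition~\ref{prop:struct}(a) give $Z_x(u)=\phi(\min u)+\int\zeta(u)+D_Ff[x]$.

Suppose that $Z$ is contravariant and $n\ge3$. Let $\lambda$ be as in Proposition~\ref{prop:struct}(b), and put $\eta(t)=\lambda(t+\I_{\{0\}})$. The planar family
\[
(u,x)\mapsto Z_{(\vartheta x,0)}\bigl(u(y_1,y_2)+\I_{[0,1]^{n-2}}(y_3,\dots,y_n)\bigr)
\]
is equivariant and convex in $x$. On $\BB_2$, it has the form of Proposition~\ref{prop:struct}(c) with the valuations $\phi(\min v)+\int\eta(v)$ and $\lambda(v)-\eta(\min v)$. Evaluating the first identity of \eqref{eq:plane} on segments shows that $F(t,q)=|q|(\eta-N)(t)$. Hence $\eta-N$ decreases to $0$. Add the measure $-d(\eta-N)\otimes\delta_0$ to $m$. Then $N=\eta$, and the second identity becomes $\lambda(v)=\int\zeta(v)+\lambda_m(v)$. Therefore $Z_x(u)=\phi(\min u)+\int\zeta(u)+\Pi_mf[x]$.

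It remains to verify two growth conditions. The functions $u_{\eps,T}=(|\cdot|/\eps)^T$ converge to $\I_{\{0\}}$ as $\eps\to0$, uniformly in $T$, and so do their restrictions to $e_1^\perp$. In the last case above, $Z_{e_1}$ takes the value $\phi(0)+c\,\eps^{n-1}\int_0^Tt^{n-2}N(t)\,dt$ on these restrictions, with $c>0$. This is bounded in $T$ for small $\eps$, so $m\in\mathcal M_n$. In all cases, $Z_0(u_{\eps,T})=\phi(0)+c'\eps^n\int_0^Tt^{n-1}\zeta(t)\,dt$ with $c'>0$, so $\zeta\in\mathcal Z_n$. The formulas now extend from $\BB_n$ to $\Csc(\RR^n)$ by continuity.
\end{proof}

\section{Vertical invariance -- proof of Theorem~\ref{thm:C}}

Vertical invariance allows us to lift a flat function to a great height, where continuity forces its contribution to vanish.

\begin{lemma}\label{lem:tail}
Let $n\ge3$, and let $V$ be a vertically translation-invariant family that vanishes on all flat functions of dimension less than $k$. Then $V$ vanishes on those of dimension $k$ in each of the following cases:
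\begin{enumerate}
\item[(i)] $V$ is equivariant and $k\ge2$;
\item[(ii)] $V$ is contravariant, $k\ge1$ and $n\ge4$;
\item[(iii)] $V$ is contravariant and $k=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=\langle a,\cdot\rangle+\I_P$ with $\dim P=k$. By continuity, we may take $(a,x)$ generic. Then there is a vector $e$ parallel to $P$ with $\langle a,e\rangle=1$ and, respectively, (i) $\langle x,e\rangle=0$, (ii) $x\notin\RR e$, (iii) $x\in\RR e$. Complete it to a basis $e,w_2,\dots,w_n$, with $w_4=x$ in case (ii). Fix $p$ in the affine hull of $P$, with $p=0$ in case (iii), and put $y_j=p-je$.

For large $j$, let $g_j\in\SL(n,\RR)$ have the eigenvectors $y_j,w_2,\dots,w_n$ with eigenvalues $j^{-1},\sqrt j,\sqrt j,1,\dots,1$. The basis $y_j/j,w_2,\dots,w_n$ converges to a basis. Hence $\|g_j\|=O(\sqrt j)$, and $g_jy_j$ is bounded. The transformed vector $x_j$ is bounded too. Indeed, in case (i), $x_j=g_j^{-T}x$ satisfies $\langle x_j,y_j/j\rangle=\langle x,p\rangle$ and $|\langle x_j,w_i\rangle|\le|\langle x,w_i\rangle|$. In the other two cases, $x_j=g_jx$ equals $x$ or $x/j$.

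For $y\in P$, we have $\langle a,y-y_j\rangle\ge j/2$ and $|g_j(y-y_j)|=O(\sqrt j)$. Thus
\[
\langle a,y-y_j\rangle\ge c\sqrt j\,|g_j(y-y_j)|\qquad\text{on }\conv(P\cup\{y_j\})
\]
for some $c>0$. For each facet $E$ of $P$, the functions $g_j\bigl(\langle a,\cdot-y_j\rangle+\I_{\conv(E\cup\{y_j\})}\bigr)$ therefore collapse, and the values of $V_{x_j}$ on them tend to $0$. Up to lower-dimensional sets, $P$ is a signed sum of the pyramids $\conv(E\cup\{y_j\})$. So $V_x(u)$ is a signed sum of these values, and $V_x(u)=0$.
\end{proof}

The contravariant case in dimension three also needs convexity in $x$.

\begin{lemma}\label{lem:three}
Let $V$ be a continuous, vertically translation-invariant and $\SL(2,\RR)$-invariant valuation on $\Csc(\RR^2)$ that vanishes if $\dom u$ lies in a line through $0$. If $b\mapsto V(u(\cdot+b))$ is convex for every $u$, then $V=0$.
\end{lemma}

\begin{proof}
Let $\det(p,q)=\delta>0$, and consider the linear function with values $t_1,t_2$ at $p,q$. The values of $V$ on its restrictions to $\conv\{0,p,q\}$ and to $[p,q]$ depend only on $(\delta,t_1,t_2)$ and on $(\delta,t_2-t_1)$. Call them $\Xi(\delta,t_1,t_2)$ and $\kappa(\delta,t_2-t_1)$. Put $\xi(t)=\Xi(1,t,t)$ and $\kappa_0=\kappa(1,0)$. Continuity and vertical invariance give $\xi(+\infty)=0$ and $\xi(-\infty)=\kappa_0$. Cutting $[p,q]$ into $\lfloor\delta\rfloor$ equal parts shows that, as $\delta\to\infty$,
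\begin{equation}\label{eq:Xi}
\frac{\Xi(\delta,t_1,t_2)}\delta\to\int_0^1\xi\bigl(t_1+s(t_2-t_1)\bigr)ds,\qquad\frac{\kappa(\delta,t_2-t_1)}\delta\to\kappa_0 .
\end{equation}

For a polygon $P$, let $\varphi(P)=V(y_1+\I_P)$. Cutting along lines through $0$ writes $\varphi(P)$ as a sum over the edges. An edge facing away from $0$ contributes $\Xi$, an edge facing $0$ contributes $\kappa-\Xi$, and an edge on a line through $0$ contributes nothing. By \eqref{eq:Xi},
\[
\lim_{L\to\infty}\frac{\varphi([\alpha,\beta]\times[0,L])}L=G(\beta)-G(\alpha)+\kappa_0|\alpha|,\quad
G(t)=t\xi(t)+\int_0^t\xi+\kappa_0(-t)_+ .
\]
By hypothesis, this limit is convex under simultaneous translation of $\alpha<\beta$. So the second differences $\Delta_\eps(t)=G(t+\eps)-2G(t)+G(t-\eps)$ satisfy $\Delta_\eps(\alpha)\le\Delta_\eps(\beta)$ whenever $\alpha<\beta$ and $|\alpha|\ge\eps$. A non-zero value $\Delta_\eps(t)$ with $|t|\ge\eps$ would force quadratic growth of $|G|$ at $+\infty$ or at $-\infty$, whereas $G(t)=O(|t|)$. Hence $G$ is linear on both half-lines.

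Comparing $G(t)/t$ at $0^+$ and $+\infty$ gives $2\xi(0)=0$. Comparing at $0^-$ and $-\infty$ gives $2\xi(0)-\kappa_0=\kappa_0$. Thus $\kappa_0=0$ and $G=0$. Since $G$ is now the derivative of $t\int_0^t\xi$, we get $\xi=0$.

Both limits in \eqref{eq:Xi} therefore vanish. Translating a polygon or a segment $P$ by $\tau e_2$ leaves the values $t_i$ unchanged, while each $\delta$ is $O(|\tau|)$. So the convex function $\tau\mapsto\varphi(P+\tau e_2)$ is $o(|\tau|)$, and hence constant. Every segment not parallel to $e_2$ has such a translate on a line through $0$. By continuity, $\varphi$ vanishes on all segments. It is also invariant under all affine shears in direction $e_2$. By Lemma~\ref{lem:fibre}, stretching $P$ by $L$ in this direction gives the value $L\varphi(P)$. By \eqref{eq:Xi}, this value is $o(L)$, so $\varphi=0$. Up to $\SL(2,\RR)$ and constants, every flat function with $\nabla\ell\ne0$ has the form $y_1+\I_P$, and thus $V=0$.
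\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C} for $n\ge3$]
Sufficiency follows from Theorem~\ref{thm:add}, since additive maps are valuations.

Let $Z$ be contravariant. Then $\phi$ in \eqref{eq:Y} is constant, and $Y$ vanishes on flat functions of dimension $0$ by Lemma~\ref{lem:contr}. For $n\ge4$, Lemma~\ref{lem:tail}(ii) and induction give $Y=0$.

For $n=3$, identify $\RR^2$ with the plane $\{y_3=1\}$. Fix $c\ne0$, and let $V$ be the restriction of $Y_{ce_3}$ to functions with domain in this plane. Applying a shear shows that $V(u(\cdot+b))=Y_{c(b,1)}(u)$, which is convex in $b$. Lemmas~\ref{lem:contr} and \ref{lem:three} give $V=0$, so $Y_x(u)=0$ for all such $u$ and all $x$ with $x_3\ne0$. By contravariance and continuity, $Y$ vanishes on all flat functions of dimension at most $2$. Lemma~\ref{lem:tail}(iii) gives $Y=0$.

Let $Z$ be equivariant. By Lemma~\ref{lem:contr}, $W$ vanishes on flat functions of dimension at most $n-2$. Two applications of Lemma~\ref{lem:tail}(i) give $W=0$. Hence $Z_x(u)=\mu(\pi_xu)$, and $\Psi$ is $\GL(n,\RR)$-equivariant. By Lemma~\ref{lem:adm}, $\mu$ is admissible. It remains to prove that $\mu$ is additive up to a constant.

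The function $\eta(y)=\mu(\I_{\{y\}})$ is convex by admissibility. For $J=[y,y']$ and $\sigma\ge0$, put
\[
M_+(J,\sigma)=\mu(s\mapsto\sigma s+\I_J(s))-\eta(y),\qquad M_-(J,\sigma)=\mu(s\mapsto-\sigma s+\I_J(s))-\eta(y').
\]
These functions are continuous and additive in $J$. They tend to $0$ as $\sigma\to\infty$, by continuity and vertical invariance. Let $J_1=[y-\delta,y]$ and $J_2=[y,y+\delta]$. For $0<\eps\le\sigma$, compare the segment of slope $\sigma$ over $J_1\cup J_2$ with the broken line below it that has the same endpoints and the slopes $\sigma-\eps$ and $\sigma+\eps$. Monotonicity of $\mu$ gives
\[
M_+(J_2,\sigma+\eps)-M_+(J_2,\sigma)\ge M_+(J_1,\sigma)-M_+(J_1,\sigma-\eps).
\]
Sum over an arithmetic progression of values $\sigma$ and let $\eps\to0$. This shows that $\Delta_+=M_+(J_2,\cdot)-M_+(J_1,\cdot)$ is non-decreasing. By symmetry, so is $\Delta_-=M_-(J_1,\cdot)-M_-(J_2,\cdot)$. Both tend to $0$ at infinity, so both are non-positive. On the other hand,
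\[
\Delta_+(0)+\Delta_-(0)=\eta(y+\delta)-2\eta(y)+\eta(y-\delta)\ge0 .
\]
Hence $\Delta_\pm=0$ and $\eta$ is affine. It follows that $M_\pm(J,\sigma)=b_\pm(\sigma)|J|$ for some functions $b_\pm$.

For piecewise affine $h\in\Conv(\RR,\RR)$, adding over the edges of $h^*$ gives
\[
\mu(h^*)=\eta(h'(0^-))+\int_{[0,\infty)}b_+(\sigma)\,dh'(\sigma)+\int_{(-\infty,0)}b_-(-\sigma)\,dh'(\sigma).
\]
So $h\mapsto\mu(h^*)-\eta(0)$ is additive on a dense set, and then everywhere. Theorem~\ref{thm:add} applies to $\Psi-\eta(0)$, and vertical invariance removes the term $cf(0)$.
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:C}. It gives a valuation with values in the constant functions, which is both equi- and contravariant. This valuation is not of the form \eqref{eq:HK}, because there $\Psi(f)[0]$ does not depend on $f$.

\begin{proposition}
Let $\zeta\ge0$ be continuous and non-zero, with compact support in an interval $(c_1,c_2)$, where $c_1>0$. Then $V(u)=\int_{\dom u}\zeta(\langle y,\nabla u(y)\rangle)\,dy$ extends from $\BB_2$ to a non-constant, continuous, vertically translation-invariant and $\SL(2,\RR)$-invariant valuation on $\Csc(\RR^2)$.
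\end{proposition}

\begin{proof}
On $\BB_2$, $V$ is a non-constant valuation with the stated invariances. It is $\KK$-continuous, because gradients of convergent convex functions converge almost everywhere. We verify the hypothesis of Lemma~\ref{lem:ext}. Write $a=\nabla u(y)$, $p=\langle a,y\rangle$ and $\beta=y_2/a_1$. We claim that
\begin{equation}\label{eq:area}
\vol_2\{y:a_1<0,\ c_1<p<c_2,\ |\beta|<\eps\}\le2\eps(c_2-c_1).
\end{equation}
By approximation and Fatou's lemma, it suffices to prove this for a smooth function with positive definite Hessian on an open convex set. Direct computation gives
\[
\det(\nabla p,\nabla\beta)=1+\frac{p\,\partial_1^2u+y_2^2\det D^2u}{a_1^2}\ge1
\]
on the set in question. Also $y=(p/a_1-\beta a_2,\ \beta a_1)$. So two points $y,y'$ of the set with the same $(p,\beta)$ satisfy
\[
\langle a-a',y-y'\rangle=-p\,\frac{(a_1-a_1')^2}{a_1a_1'}\le0,
\]
and they coincide by strict convexity. Thus $y\mapsto(p,\beta)$ is injective with Jacobian at least $1$, which proves \eqref{eq:area}.

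Now let $u(y_0)=t_1$ and $u\ge t_1+M|\cdot-y_0|$ with $|y_0|\le R$. After a rotation, $y_0=\rho e_1$ with $0\le\rho\le R$. By convexity, $p-\rho a_1=\langle a,y-y_0\rangle\ge M|y-y_0|$. If $p<c_2$ and $|y-y_0|\ge2c_2/M$, then $-\rho a_1>M|y-y_0|/2$. Hence $a_1<0$ and $|\beta|<2R/M$. By \eqref{eq:area}, $V(u)=O(1/M)$.
\end{proof}

\section{No translation invariance -- proof of Theorem~\ref{thm:D}}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $Z$ be an equivariant family that is convex in $x$, and let $\mu$ and $W$ be as in \eqref{eq:W}. By Lemmas~\ref{lem:contr} and \ref{lem:adm}, $\mu$ is admissible. Write $y=(y_1,y')\in\RR\times\RR^{n-1}$. For $v\in\Csc(\RR)$ with domain in $[0,\infty)$ and $L>0$, let $v^{[L]}$ equal $v(y_1)$ on the cone $\{y_1\ge0,\ y'\in y_1[0,L]^{n-1}\}$ and $+\infty$ elsewhere. Define
\[
\Lambda(v)[s]=W_{se_1}(v^{[1]}).
\]
This is a continuous valuation in $v$, and it satisfies (R1) by Lemma~\ref{lem:hom}. The same lemma gives
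\[
Z_{se_1}(v^{[L]})=\mu(\pi_{se_1}v^{[1]})+L^{n-1}\Lambda(v)[s].
\]
Dividing by $L^{n-1}$ and letting $L\to\infty$ shows that $\Lambda(v)$ is convex.

We claim that $W=R_\Lambda$ on $\BB_n$. Both sides are additive under cuts along linear hyperplanes and compatible with rotations. So we may assume that $\dom u$ lies in the cone over $\{1\}\times[-1,1]^{n-1}$. Cut it into the cones over the cubes $\{1\}\times(z+[0,1/j]^{n-1})$. To the piece indexed by $z$, apply $g(y)=(y_1,j(y'-y_1z))$, and call the result $u_{j,z}$. Lemma~\ref{lem:hom} gives
\[
W_x(u)=\sum_zj^{1-n}\,W_{(x_1+\langle x',z\rangle,\,x'/j)}(u_{j,z}).
\]
The functions $u_{j,z}$ come from a bounded set of convex bodies. Let the cubes shrink to a point $z$. If $(1,z)$ is interior to the cone generated by $\dom u$, then $u_{j,z}\to v_z^{[1]}$ by (S), where $v_z(\rho)=u(\rho(1,z))$. If $(1,z)$ lies outside the closure of this cone, the domain of $u_{j,z}$ is eventually contained in $\{0\}$, and the term vanishes. The remaining $z$ form a null set. By dominated convergence,
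\[
W_x(u)=\int_{[-1,1]^{n-1}}\Lambda(v_z)[x_1+\langle x',z\rangle]\,dz .
\]
By (R1), the function $y\mapsto\Lambda(\rho\mapsto u(\rho y))[\langle x,y\rangle]$ is homogeneous of degree $-n$. So the last integral equals $R_\Lambda u[x]$. Property (R2) follows from the continuity of $W$.

Conversely, let $\mu$ be admissible and let $\Lambda$ be a radial kernel. Lemma~\ref{lem:adm} takes care of the term $\mu(\pi_xu)$. On $\BB_n$, $R_\Lambda$ is a valuation with values in convex functions. Letting $c\to0$ in (R1) shows that $\Lambda(t+\I_{\{0\}})=0$. Distinguishing rays inside and outside the cone generated by $\dom u$ as above, we see from (S) and dominated convergence that $R_\Lambda$ is $\KK$-continuous. Since the integrand is homogeneous of degree $-n$,
\[
R_\Lambda(gu)[g^{-T}x]=\det g\cdot R_\Lambda u[x]\qquad\text{if }\det g>0 .
\]
In particular, $R_\Lambda$ is equivariant.

Finally, let $u_k$ collapse. Passing to subsequences, we may assume that $y_k$ converges. Let $g_k$ be the stretch by $\sqrt{M_k}$ in a direction orthogonal to $y_k$. Then $g_ku_k$ still collapses, so its Legendre transform converges to an affine function. Also $|g_k^{-T}x|\le|x|$. By (R2),
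\[
R_\Lambda u_k[x]=M_k^{-1/2}R_\Lambda(g_ku_k)[g_k^{-T}x]\to0 .
\]
Lemma~\ref{lem:ext} yields the extension, and convexity and equivariance pass to the limit.
\end{proof}

\end{document}
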